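\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{{\large ON THE POWER OF TWO CHOICES\\ IN PROCESSOR SHARING QUEUES\\ WITH ARBITRARY SERVICE TIMES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study $N$ processor sharing queues at load $\lambda<1$. Each customer samples $d\ge2$ queues and picks the shortest, where it may still balk. Without balking and with exponential service times, the equilibrium fraction of queues of length at least $k$ tends to $\pi_k=\lambda^{(d^k-1)/(d-1)}$. For general service times this formula has been derived only under an independence ansatz. We prove, with no such hypothesis, that it is correct up to a bounded shift of $k$. The fraction lies between $\pi_{k+k_0}$ and $\pi_{k-k_0}$, and the longest queue has length $\log\log N/\log d+O(1)$. This holds at every load below one and for every service distribution with a finite mean, and the constants do not depend on that distribution. We also bound the conditional sojourn time distribution, uniformly in the service requirement and the balking function, and obtain exact sojourn time asymptotics for regularly varying service times.
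\end{abstract}

\section{Introduction}

A processor sharing (PS) server divides its capacity equally among the customers present (Kleinrock \cite{KL}). Customers who can see the queue may decline to join it. Since Haight \cite{HA}, such balking has been described by the probability $b_n$ of joining a queue of length $n$. Zhen, van Leeuwaarden and Knessl \cite{ZLK} found the sojourn time distribution of the PS queue with exponential service times and $b_n=1/(n+1)$. They showed that balking changes its tail completely, and they raised the question of more general balking functions.

In a farm of PS servers a balking function arises by itself, because a customer turns down one queue whenever it sees a shorter one. Suppose that customers arrive at rate $\lambda N$ to $N$ queues, and that each joins the shortest of $d$ queues sampled at random. For exponential service times of mean one, Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{MI} showed that the equilibrium probability of having at least $k$ customers in a queue tends to
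\begin{equation}\label{pi}
\pi_k=\lambda^{(d^k-1)/(d-1)}
\end{equation}
as $N\to\infty$. Luczak and McDiarmid \cite{LM} proved that the longest queue has length $\log\log N/\log d+O(1)$. These two facts are known as the power of two choices.

Service requirements in computer systems are often far from exponential, so one wants to know whether these facts survive. Gupta, Harchol-Balter, Sigman and Whitt \cite{GU} observed numerically that PS farms with shortest queue routing are nearly insensitive to the service distribution. Bramson, Lu and Prabhakar \cite{BLP1} derived (\ref{pi}) for PS with general service times from the ansatz that the queues become independent in equilibrium. They proved the ansatz for small arrival rates, and for first-in first-out (FIFO) service with decreasing hazard rate \cite{BLP2}. Under FIFO the power of two choices can be lost: for Pareto service times of index below $d/(d-1)$, the queue length has a power law tail \cite{BLP3}.

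For PS, Vasantam, Mukhopadhyay and Mazumdar \cite{VMM} obtained the mean-field limit on finite time intervals and identified its fixed point, but this does not determine the equilibrium. Bramson \cite{BR} proved stability, and tightness of the queue lengths uniformly in $N$. See \cite[Section 9.1]{BBLM} for a survey. We know of no published proof of doubly exponential decay under PS, at all loads, for any non-exponential service distribution.

Here we prove it for all service distributions at once. We obtain the following:
\begin{itemize}
\item[(i)] The bounds $\pi_{k+k_0}\le\Prob[Q\ge k]\le\pi_{k-k_0}$ for the equilibrium queue length, and the $\log\log N/\log d+O(1)$ law for the longest queue. The constants depend on $d$ and $\lambda$ only.
\item[(ii)] Exponential and doubly exponential bounds for the ratio of a customer's sojourn time to its service requirement, for every balking function.
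\item[(iii)] Exact sojourn time asymptotics for regularly varying service times.
\end{itemize}
We neither assume nor prove the ansatz.

The main step is a pathwise induction over time windows, running from the remote past to the present, inside an induction over classes of service requirements. The idea of looking backward in time is due to Loynes \cite{LO}. The heights of customers, and the layered induction in section 4, come from Azar, Broder, Karlin and Upfal \cite{ABKU}. Cole et al.\ \cite{CO} extended that method to balls that are deleted at times fixed in advance. The difficulty in our problem is that the lifetimes are produced by the congestion that we are trying to bound, and may be spread over arbitrarily many time scales.

\subsection{Relation to balking}

If the other queues were independent with tail probabilities $\pi_k$, a given queue would be a PS queue with arrival rate $\lambda d$ and balking function
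$$\widetilde b_n=\frac{\pi_n^d-\pi_{n+1}^d}{d\,(\pi_n-\pi_{n+1})}.$$
The equilibrium length of such a queue is insensitive to the service distribution (Kelly \cite{KE}). Its balance equations give $\pi_{n+1}=\lambda\pi_n^d$, which is how (\ref{pi}) is obtained in \cite{BLP1}.

In the actual system the balking function is random, varies in time, and is correlated with the queue. Our upper bounds use only two of its properties. Let $s_k$ be the current fraction of queues with at least $k$ customers. The \emph{height} $h$ of a customer is the number of customers that it finds in the queue it joins.

\begin{proposition}\label{rates}
Let the $d$ queues be sampled with or without replacement, and allow the customer to balk after choosing. Then customers of height at least $k$
\begin{itemize}
\item[{\rm(a)}] join the system at rate at most $\lambda N s_k^d$;
\item[{\rm(b)}] join any given queue at rate at most $d\,s_k^{d-1}$.
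\end{itemize}
\end{proposition}
\begin{proof}
The height can be $k$ or more only if all the sampled queues have length at least $k$, which has probability at most $s_k^d$. A given queue is sampled at rate at most $\lambda d$. If it has length at least $k$, the other $d-1$ samples also do with probability at most $s_k^{d-1}$.
\end{proof}

\section{Model and summary of results}

Fix $d\ge2$ and $0<\lambda<1$, and let $N\ge d$. Customers arrive in a Poisson process of rate $\lambda N$. Their service requirements, or \emph{sizes}, are independent copies of a variable $B>0$ with distribution $F$ and $\E B=1$. Nothing else is assumed about $F$, and it may depend on $N$.

Each customer draws a list of $d$ queues uniformly at random, with or without replacement, and picks the first of the shortest queues on the list. If that queue holds $n$ customers, the customer joins it with probability $b_n\in[0,1]$ and otherwise leaves. Each queue serves its customers by PS at total rate one. We write $Q_i$ for the length of queue $i$, and set
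$$\ell_N=\frac{\log\log N}{\log d},\qquad \pi_k=1\quad(k\le0).$$

Throughout, $c$, $C$, $k_0$ and $N_0$ are positive constants that \emph{depend only on $d$ and $\lambda$}. The values of $c$ and $C$ may change from line to line. We show in section 3 that the system has a stationary regime, and the theorems refer to that regime.

\begin{theorem}\label{th1}
Let $b_n\equiv1$. There is an integer $k_0$ such that, for every $F$ and every $N$,
\begin{equation}\label{main}
\pi_{k+k_0}\le\Prob[Q_1\ge k]\le\pi_{k-k_0},\qquad 0\le k\le\ell_N-k_0.
\end{equation}
Moreover, with probability at least $1-C/N$ we have $\pi_{k+k_0}\le s_k\le\pi_{k-k_0}$ for all these $k$, and
\begin{equation}\label{max}
\Big|\max_iQ_i-\frac{\log\log N}{\log d}\Big|\le k_0.
\end{equation}
The upper bounds on $\Prob[Q_1\ge k]$, $s_k$ and $\max_iQ_i$ hold for every balking function.
\end{theorem}

Thus the service distribution can move the queue length distribution by only a bounded number of places. In particular every limit law as $N\to\infty$ satisfies $\log(1/\Prob[Q_1\ge k])\asymp d^k$. The FIFO result of \cite{BLP3} shows that no argument which ignores the discipline can prove this.

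Next, let $\mathcal V(x)$ be the sojourn time of a tagged customer of size $x$, who chooses a queue like the others and does not balk. Let $\mathcal V=\mathcal V(B)$, with $B$ independent of everything else. If $b_n\equiv1$, then $\mathcal V$ is the stationary sojourn time.

\begin{theorem}\label{th2}
For every $F$, every $N$, every balking function and every $x>0$,
\begin{align}
\Prob[Q_1\ge k]+\Prob[\mathcal V(x)>kx]&\le Ce^{-ck},&& k\ge0,\label{exp}\\
\Prob[\mathcal V(x)>kx]&\le C\exp(-c\,d^k),&& 0\le k\le\ell_N.\label{dexp}
\end{align}
In particular $x\le\E\mathcal V(x)\le Cx$, and $\E\mathcal V^p<\infty$ if and only if $\E B^p<\infty$.
\end{theorem}

Sampling $d=N$ queues without replacement is the join-the-shortest-queue rule. So for that rule the mean sojourn time is bounded by a constant that depends only on $N$ and $\lambda$. This is a rigorous, though coarse, form of the near insensitivity seen in \cite{GU}.

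\begin{theorem}\label{th3}
Fix $N$, $F$ and the balking function. There is a constant $v\in[c,1]$ such that $\mathcal V(x)/x\to1/v$ in probability as $x\to\infty$. If $\Prob[B>t]$ is regularly varying, then
\begin{equation}\label{rv}
\Prob[\mathcal V>t]\sim\Prob[B>vt],\qquad t\to\infty.
\end{equation}
\end{theorem}

Here $v$ is the long-run service rate of a customer who never leaves. For a single $M/G/1$-PS queue, (\ref{rv}) with $v=1-\lambda$ is due to Zwart and Boxma \cite{ZB}. Guillemin, Robert and Zwart \cite{GRZ} treat single queues with admission control or impatience.

\section{Derivation of the basic estimate}

In this section the system is empty at time $0$. We allow one tagged customer, who does not balk and has a deterministic arrival time, list and size $x\in(0,\infty]$. All estimates are uniform in these data. The other customers are called \emph{regular}.

Fix a time $t$. The \emph{age} $\tau$ of a customer that arrived before $t$ is $t$ minus its arrival time, whether or not it is still present. We call queue $i$ \emph{$\Lambda$-slow} if $Q_i(t)>\Lambda$, or if at time $t$ it holds a regular customer with $\tau>\Lambda B$.

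\begin{proposition}\label{basic}
There are constants $c_1>0$ and $\Lambda_0\ge\max(1,1/c_1)$, depending only on $d$ and $\lambda$, with the following property. For all $t$ and all $\Lambda\ge\Lambda_0$ there is an event $\mathcal E$ with $\Prob[\mathcal E^c]\le e^{-c_1N\Lambda}$ such that, for every set $I$ of queues,
$$\Prob\big[\mathcal E,\ \text{all }i\in I\text{ are $\Lambda$-slow}\big]\le e^{-c_1\Lambda|I|}.$$
\end{proposition}

\subsection{Size classes and weights}

We set
$$\theta=\frac{1-\lambda}{32},\qquad\delta=\frac{\theta}{15d},\qquad\gamma=\theta\delta.$$
We then fix an integer $J$ so large that
$$\kappa=\frac{20d}{\theta J}\quad\text{satisfies}\quad\Gamma=\log(1+1/\kappa)\ge\frac6\gamma.$$
In particular $\kappa\le1/2$. For $0\le j\le J$ let
$$K_j=J^{j-J}\Lambda/12,\qquad M_j=\kappa K_j.$$
We take $\Lambda_0$ so large that $M_1\ge1$ and $\delta K_1\ge2$. Then $M_j+1\le K_j$ for $j\ge1$.

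We divide the regular customers into $J$ classes of equal load, using the quantiles of the law $y\,dF(y)$ and randomizing at atoms. Thus there are numbers $\infty=x_0\ge x_1\ge\dots\ge x_{J-1}>x_J=0$ such that the sizes in class $j$ lie in $[x_j,x_{j-1}]$, and
$$\E[B;\text{ class }j]=1/J.$$
Class $1$ contains the largest customers.

Finally we define nondecreasing weights with values in $[0,1]$ by
$$w_j(y)=\frac1\Gamma\log\Big(1+\frac{\min(y,K_j)}{M_j}\Big),\qquad y\ge0.$$
Note that $w_j\le w_{j-1}$, and that $w_j(y)=1$ for $y\ge K_j$. The logarithm is chosen for the following reason: under PS, the average weight of the work being done is almost the weight of the current queue length.

\begin{lemma}\label{share}
Suppose that a queue holds $Q\ge1$ customers, and let $\mathcal S$ consist of all but at most $M_j$ of them, where $j\ge1$. Then
$$\frac1Q\sum_{\mathcal S}w_j(h)\ge w_j(Q)-\frac3\Gamma.$$
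\end{lemma}
\begin{proof}
The $m$th member of $\mathcal S$ in order of arrival has height at least $m-1$. Hence the sum is at least $\int_0^Qw_j\big((y-M_j-1)^+\big)\,dy$. Since $M_j\ge1$, for $0<y\le Q$ we have
$$w_j\big((y-M_j-1)^+\big)\ge w_j(y)-\frac{\log3}\Gamma\ge w_j(Q)-\frac{\log3+\log(Q/y)}\Gamma.$$
Now integrate, using $\int_0^Q\log(Q/y)\,dy=Q$.
\end{proof}

\subsection{Fluctuations of the input}

We measure time backward from $t$, and write
$$q_i(\tau)=Q_i(t-\tau),\qquad W_j(\tau)=\frac1N\sum_{i=1}^Nw_j\big(q_i(\tau)\big).$$
Both vanish for $\tau>t$. A number $T$ is \emph{dyadic} if $T=2^m$ with $m\in\mathbb Z$. A regular customer that has joined a queue is \emph{$(j,T)$-short} if
$$B\le\theta T/K_j\quad\text{and}\quad\tau\le4T.$$
We shall use the cutoff functions
$$\varphi_T(\tau)=\min\big(1,(2-\tau/T)^+\big),\qquad\chi_T(\tau)=\min\big(1,\varphi_T(\tau)+7\theta\big).$$

We call queue $i$ \emph{good} if the following two conditions hold for all $1\le j\le J$ and all dyadic $T$. Otherwise it is \emph{bad}.
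\begin{itemize}
\item[(G1)] At most $M_j-1$ regular customers that joined queue $i$ are either of class $j$ with $\tau\le4K_jB/\theta$, or of a class less than $j$ with $\tau\le4K_{j-1}B/\theta$.
\item[(G2)] The $(j,T)$-short customers that joined queue $i$ with height at least $K_j$ have total size at most $d\int_0^{4T}W_j\,d\tau+\gamma dT$.
\end{itemize}
We let $\mathcal E$ be the event that at most $\gamma N$ queues are bad and that, for all $1\le j\le J$ and all dyadic $T$,
\begin{equation}\label{G3}
\sum_{(j,T)\text{-short}}B\,w_j(h)\,\chi_T(\tau)\le\lambda N\int_0^{4T}\chi_T\,W_j\,d\tau+\gamma NT.
\end{equation}

\begin{lemma}\label{noise}
If $c_1$ is small enough and $\Lambda_0$ is large enough, then $\Prob[\mathcal E^c]\le e^{-c_1N\Lambda}$, and $\Prob[\text{all }i\in I\text{ are bad}]\le e^{-c_1\Lambda|I|}$ for every $I$.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the intensity measure of the regular arrivals in $[0,t]$, marked with their sizes, classes, lists and balking coins. For a bounded predictable function $f\ge0$ of the arrival time and the marks, the exponential supermartingale gives
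\begin{equation}\label{Z}
\E Z(f)\le1,\qquad Z(f)=\exp\Big(\sum_{\text{arrivals}}f-\int(e^f-1)\,d\mathfrak m\Big).
\end{equation}
We say that an event is \emph{$p$-certified} by $f$ if $Z(f)\ge1/p$ on that event. Its probability is then at most $p$.

For (G1), let $f$ be the indicator of the customers being counted. Customers join queue $i$ at rate at most $d$, and the routing does not depend on their sizes. So
$$\int f\,d\mathfrak m\le\frac{4d}\theta\Big(\frac{K_j}J+K_{j-1}\Big)=\frac25M_j.$$
Since $1-\frac25(e-1)>\frac14$, the failure of (G1) is $e^{1-M_j/4}$-certified.

The sums in (G2) and (\ref{G3}) have the form $Y=\sum_{(j,T)\text{-short}}gB$. Here $g\in[0,1]$ is predictable, does not depend on the arriving customer's size, and is nonzero for arrivals of total rate at most $r$. We have $r=d$ in (G2) and $r=N$ in (\ref{G3}).

Let $\overline Y$ be the compensator of $Y$. It is at most the first term of the stated bound. For (G2) this follows from Proposition \ref{rates}(b) and $s_{K_j}^{d-1}\le W_j$. For (\ref{G3}) it follows from Proposition \ref{rates}(a), because $s_k^d\le s_k$ and $w_j$ is nondecreasing. It therefore suffices to certify the event $Y>\overline Y+\gamma rT$.

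Put $\xi=\theta T/K_j$ and $\omega_T=\E[B^2;B\le\xi]/\xi$. As in Kolmogorov's truncation argument,
\begin{equation}\label{omega}
\omega_T\le1,\qquad\sum_{T\text{ dyadic}}\omega_T\le2\,\E B=2.
\end{equation}
If $\omega_T=0$ then $Y=0$ almost surely, so assume that $\omega_T>0$. Let $y=gB/\xi\in[0,1]$ for short customers and $y=0$ for the others. Define
$$a=\frac{\gamma rT}\xi=\delta rK_j\ge2,\qquad u=\frac{4rK_j\omega_T}\theta\ge\int y^2\,d\mathfrak m,\qquad z=\log\Big(1+\frac au\Big).$$
We use $e^{zy}-1\le zy+(e^z-1-z)y^2$, as in Bennett's inequality. On the event in question this gives
$$\log Z(zy)\ge za-(e^z-1-z)u=(a+u)z-a\ge\frac{az}2,$$
where the last step is the inequality $\log(1+s)\ge2s/(2+s)$. Since $a/u=\gamma/(4\omega_T)$, the event is $p_T$-certified with
$$p_T=\Big(1+\frac\gamma{4\omega_T}\Big)^{-a/2}\le\frac{4\omega_T}\gamma\Big(1+\frac\gamma4\Big)^{1-a/2}.$$
By (\ref{omega}), $\sum_Tp_T\le Ce^{-cr\Lambda}$. In particular, the probability that (\ref{G3}) fails for some $j$ and $T$ is at most $Ce^{-cN\Lambda}$.

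The functions $f_i$ that certify failures at queue $i$ vanish unless the customer joins queue $i$. Functions for different queues thus have disjoint supports, and $\prod_iZ(f_i)=Z(\sum_if_i)$. We choose one violated condition for each $i\in I$, apply (\ref{Z}), and sum over the choices. This gives
$$\Prob[\text{all }i\in I\text{ are bad}]\le\big(Ce^{-c\Lambda}\big)^{|I|}.$$
For large $\Lambda$, the probability that more than $\gamma N$ queues are bad is then at most $2^N(Ce^{-c\Lambda})^{\gamma N}$. The lemma follows.
\end{proof}

\subsection{Induction over classes and time windows}

The rest of the argument is deterministic, and takes place on $\mathcal E$. We call queue $i$ \emph{$j$-crowded} at backward time $\tau$ if $q_i(\tau)>3K_j$. Let $\mathcal H_j(T)$ be the following pair of statements:
\begin{itemize}
\item[(H1)] $\int_0^TW_j\,d\tau\le\delta T$.
\item[(H2)] Each good queue is $j$-crowded for a total time of at most $\theta T$ in the backward window $[0,T]$.
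\end{itemize}

\begin{lemma}\label{age}
Let $S>0$, and suppose that $\mathcal H_j(T')$ holds for all dyadic $T'\ge S$. Then any customer that is in a good queue at some backward time in $[0,S]$ has
$$\tau\le\max(2S,\,12K_jB).$$
\end{lemma}
\begin{proof}
Suppose that $\tau>2S$, and choose a dyadic $T'\in[\tau,2\tau)$. The customer is present during the backward interval $(S,\tau)$. By (H2), the queue is not crowded for at least $\tau/2-2\theta\tau\ge\tau/4$ of this time. The customer is then served at rate at least $1/(3K_j)$, so $B\ge\tau/(12K_j)$.
\end{proof}

\begin{lemma}\label{ind}
On $\mathcal E$, for each $1\le j\le J$, the statement $\mathcal H_j(T)$ holds for all dyadic $T\ge T_j$, where $T_j=K_jx_j/\theta$.
\end{lemma}
\begin{proof}
We use induction on $j$ and, for each $j$, downward induction on $T$. Set $T_0=\infty$.

The downward induction starts as follows. For $j=1$, the statement $\mathcal H_1(T)$ holds when $T\ge t/\delta$, because the system was empty before time $0$. For $j>1$ and $T\ge T_{j-1}$, it follows from $\mathcal H_{j-1}(T)$, because $w_j\le w_{j-1}$ and $K_j\ge K_{j-1}$.

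So let $T_j\le T<T_{j-1}$, and assume $\mathcal H_j(T')$ for all dyadic $T'\ge2T$. Below, ``short'' and ``crowded'' refer to these $j$ and $T$.

\medskip
\noindent\emph{Step 1. At each backward time in $[0,2T]$, all but at most $M_j$ of the customers in a good queue are short.}

Consider a regular customer that is present in such a queue at such a time. Lemma \ref{age} with $S=2T$ gives $\tau\le\max(4T,12K_jB)$. If $B\le\theta T/K_j$, then $\tau\le4T$ and the customer is short.

Otherwise $B>\theta T/K_j\ge x_j$. Then the customer's class is at most $j$, and $\tau\le4K_jB/\theta$. If the class is less than $j$, then $B\ge x_{j-1}$, and we apply Lemma \ref{age} again, with $j-1$ and $S=2T_{j-1}$. This gives
$$\tau\le\max(4T_{j-1},\,12K_{j-1}B)\le4K_{j-1}B/\theta.$$
In both cases the customer is counted in (G1). Allowing for the tagged customer, we obtain the bound $M_j$.

\medskip
\noindent\emph{Step 2. Proof of {\rm(H2)}.}

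A queue never holds more than $K_j+1$ customers of height less than $K_j$. Suppose that a good queue is crowded at a backward time in $[0,T]$. By Step 1 and $M_j+1\le K_j$, all but at most $2K_j$ of its customers are short and have height at least $K_j$. These customers therefore receive at least one third of the service.

By (G2), and (H1) for the window $4T$, their total size is at most $4d\delta T+\gamma dT\le5d\delta T$. So the crowded time is at most $15d\delta T=\theta T$.

\medskip
\noindent\emph{Step 3. Proof of {\rm(H1)}.}

Consider a short customer in a good queue. Its stay up to time $t$ lies in the backward window $[0,4T]$. It spends at most $3K_jB\le3\theta T$ in the queue while the queue is not crowded. By (H2) for the window $4T$, it spends at most $4\theta T$ there while the queue is crowded. Its stay thus lasts at most $7\theta T$. Since $\varphi_T$ has Lipschitz constant $1/T$, the value of $\varphi_T$ is at most $\chi_T(\tau)$ throughout the stay.

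We now add up the service given to short customers in good queues, weighted by $w_j(h)$ and by the current value of $\varphi_T$. Lemma \ref{share} and Step 1 bound this sum from below. The sizes of the customers bound it from above. Hence
$$\sum_{i\text{ good}}\int_0^{2T}\varphi_T\Big(w_j(q_i)-\frac3\Gamma\Big)d\tau\le\sum_{\text{short}}B\,w_j(h)\,\chi_T(\tau).$$
At most $\gamma N$ queues are bad, and $6/\Gamma\le\gamma$. So the left side is at least
$$N\int_0^{2T}\varphi_TW_j\,d\tau-3\gamma NT.$$
By (\ref{G3}), and (H1) for the window $4T$, the right side is at most
$$\lambda N\int_0^{2T}\varphi_TW_j\,d\tau+28\theta\delta NT+\gamma NT.$$
Since $\varphi_T=1$ on $[0,T]$, we conclude that
$$(1-\lambda)\int_0^TW_j\,d\tau\le32\,\theta\delta T=(1-\lambda)\,\delta T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Since $T_J=0$, on $\mathcal E$ the statement $\mathcal H_J(T)$ holds for every dyadic $T$. Let queue $i$ be good. Letting $S\to0$ in Lemma \ref{age} shows that its regular customers at time $t$ have $\tau\le12K_JB=\Lambda B$. Letting $T\to0$ in (H2) shows that $Q_i(t-)\le3K_J$, so almost surely $Q_i(t)\le3K_J+1\le\Lambda$. Thus on $\mathcal E$ every $\Lambda$-slow queue is bad, and Lemma \ref{noise} completes the proof.
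\end{proof}

We record two consequences. Let $D_\Lambda$ be the number of $\Lambda$-slow queues. Taking $I=\{i\}$, and then using $\binom Nm\le(eN/m)^m$, we have for $\Lambda\ge\Lambda_0$
\begin{align}
\Prob[i\text{ is $\Lambda$-slow}]&\le2e^{-c_1\Lambda},\label{one}\\
\Prob[D_\Lambda\ge m]&\le e^{-N}+e^{-m}\qquad\text{if }m\ge e^2Ne^{-c_1\Lambda}.\label{many}
\end{align}

\subsection{The stationary regime}

Let $L(t)$ be the total remaining work of the regular customers. If no queue is $\Lambda$-slow, then $L(t)$ is at most the total size of the arrivals with $\tau\le\Lambda B$. Even with arrivals on the whole line, their number is Poisson with finite mean $\lambda N\Lambda$. By (\ref{one}), the family $L(t)$, $t\ge0$, is therefore tight for fixed $N$ and $F$.

If $L(t)\le y$ and nobody arrives in $(t,t+2y]$, then $L(t+2y)=0$, whether or not a tagged customer is present. So $\liminf_{t\to\infty}\Prob[L(t)=0]>0$.

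Without a tagged customer, the process regenerates whenever the system empties. The last bound shows that the cycle length has a finite mean, and the cycle length contains an independent exponential idle period. Such a regenerative process converges in total variation to its stationary law \cite[Chapter VI]{AS}. Hence all bounds that are uniform in $t$ hold in the stationary regime as well.

\section{Results for the queue lengths}

\subsection{Upper bounds}

We remain in the setting of section 3. Given $k$ and $\Lambda$, let $H$ be the number of regular customers that joined by time $t$ with height at least $k$ and have $\tau\le\Lambda B$. A queue of length $k+n$ holds at least $n$ customers of height at least $k$. Allowing for the tagged customer, we obtain
\begin{equation}\label{layer}
Ns_{k+1}(t)\le D_\Lambda+H+1.
\end{equation}

Suppose that $\sup_t\Prob[s_k(t)>\beta]\le\varepsilon$. By Proposition \ref{rates}(a), the compensator of $H$ is at most $N\Lambda(\beta^d+\eta)$, where
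$$\eta=\int_0^\infty1\{s_k(t-\Lambda y)>\beta\}\,\Prob[B>y]\,dy,\qquad\E\eta\le\varepsilon.$$
We apply Markov's inequality to $\eta$, and (\ref{Z}) to a multiple of the indicator of the customers counted by $H$. For $m\ge\mu=2N\Lambda\beta^d$ this gives
\begin{equation}\label{H}
\Prob[H\ge m]\le\varepsilon\beta^{-d}+(e\mu/m)^m.
\end{equation}

Now put
$$y_r=d^r+d^{r/2},\qquad\beta_r=\max\big(e^{-y_r},N^{-3/4}\big),\qquad\Lambda_r=\frac d{c_1}\log\frac1{\beta_r}.$$
Since $dy_r-y_{r+1}=(d-\sqrt d)\,d^{r/2}$, we can choose $r_0\ge 1$ and $N_0$ so that
$$\Lambda_r\ge\Lambda_0\quad\text{and}\quad50\,\Lambda_r\beta_r^d\le\beta_{r+1}\qquad(r\ge r_0,\ N\ge N_0).$$
We assume that $N\ge N_0$, and enlarge $N_0$ as needed.

Fix an integer $n_0\ge1$ such that $\Lambda=n_0+r_0-1$ satisfies $\Lambda\ge\Lambda_0$ and $c_1\Lambda\ge y_{r_0}+2$. Define
$$\varepsilon_r=\sup_t\Prob[s_{n_0+r}(t)>\beta_r].$$
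A queue of length $n_0+r_0$ or more is $\Lambda$-slow, so (\ref{many}) gives $\varepsilon_{r_0}\le2\exp(-N^{1/4})$.

For the step from $r$ to $r+1$ we take $\Lambda=\Lambda_r$ and $m=N\beta_{r+1}/3\ge N^{1/4}/3$. Then $e^{-c_1\Lambda}=\beta_r^d$, so (\ref{many}) applies. In (\ref{H}) we have $e\mu/m\le6e/50<1/e$. By (\ref{layer}),
$$\varepsilon_{r+1}\le N^d\varepsilon_r+3\exp(-N^{1/4}/3).$$
Iterating at most $\lceil\ell_N\rceil$ times, we obtain
\begin{equation}\label{eps}
\varepsilon_r\le\exp(-N^{1/5}),\qquad r_0\le r\le\lceil\ell_N\rceil.
\end{equation}

For $r\le\ell_N-1$ we have $e^{-d^r}\ge N^{-1/2}$, and hence $\beta_r\le e^{-d^r}$. So for $n_0+r_0\le k\le\ell_N$,
\begin{equation}\label{up}
\Prob\big[s_k(t)>e^{-d^{k-n_0}}\big]\le\exp(-N^{1/5}),\qquad\E s_k(t)\le2e^{-d^{k-n_0}}.
\end{equation}
If $k_0$ is large enough, then $2e^{-d^{k-n_0}}\le\pi_{k-k_0}$ for all $k>k_0$. For $k\le k_0$ there is nothing to prove. Without a tagged customer, symmetry gives $\Prob[Q_1\ge k]=\E s_k$. This proves the upper bounds on $\Prob[Q_1\ge k]$ and $s_k$ in Theorem \ref{th1}.

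For the longest queue, take $k=n_0+\lceil\ell_N\rceil$ and $\Lambda=N^{1/8}$. By (\ref{eps}), we may use (\ref{H}) with $\beta=N^{-3/4}$, so that $\mu\le2N^{-3/8}$. If some queue has length $k+4$ or more, then $D_\Lambda\ge1$ or $H\ge3$. Therefore
$$\Prob\Big[\max_iQ_i(t)\ge k+4\Big]\le2Ne^{-c_1N^{1/8}}+N^d\exp(-N^{1/5})+8N^{-9/8}\le\frac CN.$$

\subsection{Lower bounds}

Let $b_n\equiv1$, and take the stationary system on the whole time axis, observed at time $0$. We now use infinitely many size classes. Class $m\ge1$ has load $\E[B;\text{ class }m]=2^{-m}$ and sizes in $[z_m,z_{m-1}]$, where $\infty=z_0\ge z_1\ge\cdots$.

Call a customer of class $m$ \emph{marked} if $2^{-m}B<\tau<2^{1-m}B$. A marked customer is still present at time $0$, since $\tau<B$. The number of marked customers of class $m$ is Poisson with mean $\lambda N4^{-m}$. Their ages lie in $(2^{-m}z_m,\,2^{1-m}z_{m-1})$, so they arrive after all the marked customers of earlier classes.

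Let $A_0$ be the set of all queues. Let $A_m$ consist of those queues in $A_{m-1}$ that receive a marked customer of class $m$. Then $Ns_m\ge|A_m|$. Define
$$\alpha_0=1,\qquad\alpha_m=\tfrac12\lambda4^{-m}(\alpha_{m-1}/4)^d.$$
The increments of $d^{-m}\log(1/\alpha_m)$ are summable, so $\alpha_m\ge\exp(-Cd^m)$. Hence there is a constant $n_1$ such that $N\alpha_m\ge\sqrt N$ for $m\le\ell_N-n_1$.

Fix such an $m$. Condition on the past up to the start of the arrival interval of class $m$, and suppose that $n=|A_{m-1}|\ge N\alpha_{m-1}$. For $N\ge N_0$ we have $n\ge4d$. As long as fewer than $n/2$ queues of $A_{m-1}$ have received a marked customer of class $m$, the next such customer lists only the remaining queues of $A_{m-1}$ with probability at least $(n/4N)^d$. In that case it adds a new queue to $A_m$.

So $|A_m|$ stochastically dominates $\min(\Pi,n/2)$, where $\Pi$ is Poisson with mean $2N\alpha_m$. Since $n/2\ge N\alpha_m$, the conditional probability that $|A_m|<N\alpha_m$ is at most $e^{-N\alpha_m/4}\le e^{-\sqrt N/4}$.

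It follows that, with probability at least $1-\ell_Ne^{-\sqrt N/4}$,
$$s_m\ge\alpha_m\qquad\text{for all }m\le\ell_N-n_1.$$
On this event the longest queue has length at least $\ell_N-n_1-1$. Also $\Prob[Q_1\ge m]\ge\alpha_m/2$, and $\alpha_m/2\ge\pi_{m+k_0}$ if $k_0$ is large enough.

Finally we take $k_0>\ell_{N_0}$ and $C\ge N_0$, which makes Theorem \ref{th1} trivial for $N<N_0$. This completes its proof.

\section{Results for the sojourn times}

\begin{proof}[Proof of Theorem \ref{th2}]
In the setting of section 3, (\ref{one}) gives
\begin{equation}\label{q1}
\sup_{i,t}\Prob[Q_i(t)\ge k]\le Ce^{-ck},\qquad k\ge0.
\end{equation}

We also need a doubly exponential bound for each individual queue, because the tagged customer destroys the symmetry. Let $H_i$ be the number of customers counted by $H$ that joined queue $i$. If $Q_i(t)\ge k+2$, then queue $i$ is $\Lambda$-slow or $H_i\ge1$. By Proposition \ref{rates}(b), $\E H_i\le d\Lambda\sup_t\E s_k(t)$. We take $\Lambda=\Lambda_0d^k$ and use (\ref{one}) and (\ref{up}). After adjusting the constants to cover small $k$ and $N$, we get
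\begin{equation}\label{q2}
\sup_{i,t}\Prob[Q_i(t)\ge k]\le C\exp(-c\,d^k),\qquad0\le k\le\ell_N.
\end{equation}

Now condition on the list of the tagged customer, and let $k\ge2$ be an integer. Suppose that its sojourn time exceeds $kx$. Then its queue has length at least $k$ for at least a fraction $1/k$ of the first $kx$ units of time. Indeed, it would otherwise receive service at least $kx(1-1/k)/(k-1)=x$ in that time. Its queue is one of the $d$ on its list, so by Markov's inequality this event has probability at most
$$kd\,\sup_{i,t}\Prob[Q_i(t)\ge k].$$
We let the arrival time of the tagged customer tend to infinity. Then (\ref{q1}) and (\ref{q2}) give (\ref{exp}) and (\ref{dexp}). The statements about moments follow from (\ref{exp}) and $\mathcal V(x)\ge x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Give the tagged customer infinite size, and let $R(t)$ be the service that it receives in the first $t$ units of its stay. We may define $\mathcal V(x)$ as the time at which $R$ reaches $x$.

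The system now regenerates whenever the last regular customer leaves. By section 3.4, applied to a tagged customer arriving at time $0$, the cycles have a finite mean.

A first regeneration occurs almost surely, even when the tagged customer arrives in the stationary regime. To see this, note that the regular work $L(t)$ is still tight, since the bounds of section 3 are uniform in the tagged customer's arrival time. So $\liminf L(n)<\infty$ almost surely, as $n\to\infty$ through the integers. Each visit to $\{L\le y\}$ is followed by a regeneration with probability at least $e^{-2\lambda Ny}$, and the conditional Borel--Cantelli lemma applies.

By the renewal reward theorem, $R(t)/t\to v\in(0,1]$ almost surely. By symmetry, $v$ does not depend on which queue was joined. Hence $\mathcal V(x)/x\to1/v$. Fatou's lemma and $\E\mathcal V(x)\le Cx$ give $v\ge c$.

Now let $\overline F=1-F$ be regularly varying with index $-\alpha$, and write
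$$\Prob[\mathcal V>t]=\int\Prob[\mathcal V(x)>t]\,dF(x).$$
Fix a small $\epsilon>0$. As $t\to\infty$, the integrand tends to $1$ uniformly for $x\ge(1+\epsilon)vt$, and to $0$ uniformly for $\epsilon t<x\le(1-\epsilon)vt$. Since $\overline F(\epsilon t)=O(\overline F(t))$, the second range contributes $o(\overline F(t))$. The range between $(1-\epsilon)vt$ and $(1+\epsilon)vt$ contributes $O(\epsilon)\overline F(t)$.

For $x\le\epsilon t$ we use Potter's bound \cite[Theorem 1.5.6]{BGT}, in the form $\overline F(t/y)\le C_Fy^{\alpha+1}\overline F(t)$ for $t,y\ge1$. By (\ref{exp}), this range contributes at most
$$C\,C_F\,\overline F(t)\sum_{j\ge0}e^{-c2^j/\epsilon}\,(2^{j+1}/\epsilon)^{\alpha+1}.$$
The sum tends to $0$ with $\epsilon$, and (\ref{rv}) follows.
\end{proof}

\section{Discussion}

We have shown that under PS the power of two choices does not depend on the service distribution, up to a bounded shift in the queue length. It is instructive to compare this with FIFO. There a single large customer stops its queue, while later arrivals continue to join it. Under PS a few large customers only reduce the rate at which the others are served, which is the content of Lemma \ref{share}. The large customers of any one class are few because that class carries little load. Since a fixed number $J$ of classes exhausts the load, the constants do not see how widely the sizes are spread.

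The upper bounds use the routing only through Proposition \ref{rates} and the fact that it ignores the arriving customer's size. They therefore apply to any rule with these properties. This includes balking that depends on time, on the history, or on the state of the other queues, for which the estimates of sections 3.1--3.3 and 4.1 hold uniformly in time from an empty start.

Our results do not identify the limit of $\Prob[Q_1\ge k]$, and the constant $k_0$ that the proof gives is very large: it is roughly doubly exponential in $d(1-\lambda)^{-2}$. For exponential service times, (\ref{pi}) gives a mean queue length of about $\log(1/(1-\lambda))/\log d$ as $\lambda\to1$. We do not know whether a bound of this order holds uniformly in $F$, or whether the constants in Theorem \ref{th2} can be chosen independently of $d$.

\end{document}
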